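# When do τ⁺τ⁻ decays determine the spin of a resonance?

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The spin of a resonance decaying into tau leptons is usually inferred by comparing a few benchmark models. We solve the problem for all integer spins, production states and decay couplings, by finding every case in which two different spins give the same distribution of the τ direction and the two τ spins. For collinear production at a hadron collider the answer is short. Whenever more than one helicity difference is populated in the decay, only spins 1 and 2 can be confused, and a Drell–Yan $Z'$ does have an exact spin-2 twin. For a purely chiral coupling the pairs that can be confused are exactly the adjacent spins. We give ratios of moments that measure $J(J+1)$ directly. We also give a minimax test of spin 0 against all spins with chirality-conserving couplings. With ideal τ polarimetry it needs at most 53 events for a total error probability below 1%.

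## 1 Introduction

A new resonance seen in the $\tau^+\tau^-$ channel would come with unknown couplings and an unknown production mechanism. Banerjee, Kalinowski, Kotlarski, Przedzinski and Wąs [1] studied how its spin could be tested. They reweighted Drell–Yan events to a spin-2 state made in $q\bar q$ annihilation, with three choices of chiral couplings. They found that 500 events separate this state from a Higgs boson at 99% confidence level. The method was later extended to $\tau\tau jj$ final states [2]. Comparisons of this kind, see also [3], exclude particular models. They leave open whether another model with the rejected spin would fit the data.

Less model-dependent methods exist. Helicity formulae with general couplings for spins up to 2 are given in [4]. Faccioli et al. [5] map the allowed domains of spin-summed angular coefficients. Boudjema and Singh [6] use the highest azimuthal harmonic, which in general bounds the spin from below, and note that a higher spin can pose as a lower one. Baumgart and Tweedie [7] show that transverse spin correlations of a fermion pair distinguish spin 0 from spins 1 and 2 and measure the relative sign of the chiral couplings. Xia [8] shows that suitably integrated correlations do not depend on the polarization of the parent. A recent comparison of pseudoscalar and vector top-pair resonances is [9].

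Reconstruction of the τ polarimetric vectors at the LHC has now been demonstrated in detector simulation [10]. It is therefore natural to ask what the complete decay distribution says about the spin. To our knowledge, the cases in which it fails to fix the spin have not been classified.

In the present paper we give this classification. We use the helicity and multipole formalism [11,12]. The idea of reading a spin from ratios of moments goes back to the tests of Byers and Fenster [13] and of Ademollo, Gatto and Preparata [14]. All results are analytic, and no simulation is used.

Section 2 sets up the decay distribution. Sections 3 and 4 classify the ambiguities for arbitrary and for collinear production. Section 5 checks the formulae and applies them to the models of [1]. Section 6 gives observables that measure the spin, and Section 7 the test for spin 0. Section 8 is a summary. Appendix A completes the proof for collinear production.

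## 2 Decay distribution of $X\to\tau^+\tau^-$ for any spin

Let $X$ have integer spin $J$ and density matrix $\rho$. Until Section 7 we treat $X$ as an isolated resonance, with no interference with the continuum. We use decay variables only, so production enters only through $\rho$.

In the rest frame of $X$, let the rotation $g$ take the $z$ axis to the $\tau^-$ direction $\mathbf n$. Both τ spins are quantized along $\mathbf n$. The states $\alpha=\uparrow\uparrow,\uparrow\downarrow,\downarrow\uparrow,\downarrow\downarrow$ have helicity difference $\lambda_\alpha=1,0,0,-1$. Their amplitudes $a_\alpha$ are arbitrary complex constants with $\sum|a_\alpha|^2=1$. We denote by $S$ the set of values of $\lambda$ that have a nonzero amplitude.

Spin 0 has $S=\{0\}$. For $m_\tau\to0$, chirality-conserving couplings such as those of [1] give $S=\{+1,-1\}$. If only one chirality couples, $S$ is $\{+1\}$ or $\{-1\}$.

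Rotational invariance gives the spin matrix of the pair [11]:

$$R_{\alpha\beta}(g)=a_\alpha a_\beta^*\,F_{\lambda_\alpha\lambda_\beta}(g),\qquad F(g)=(2J+1)\,D^J(g)^\dagger\rho\,D^J(g).\tag{1}$$

With respect to normalized uniform measures, the observed density is

$$W={\rm tr}\big[R(g)\,(1+\mathbf h_1\!\cdot\!\boldsymbol\sigma)\otimes(1+\mathbf h_2\!\cdot\!\boldsymbol\sigma)\big].\tag{2}$$

Here $\mathbf h_i=(s_i\cos\phi_i,\,s_i\sin\phi_i,\,c_i)$ are the polarimetric vectors of $\tau^-$ and $\tau^+$ in the frame $g$. They are unit vectors for hadronic decays [15]. Knowing $W$ is equivalent to knowing $R$.

We call two models *look-alikes* if they have different spins and the same $R(g)$. Since $W$ is analytic, agreement in shape on an open set implies agreement everywhere. A known acceptance in these variables, nonzero on an open set, therefore creates no further look-alikes.

Throughout we write

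$$x=J(J+1),\qquad \ell=L(L+1).$$

Expand $(2J+1)\rho=\sum_{L=0}^{2J}\sum_M t_{LM}T^L_M$ in spherical tensor operators, with $T^0_0=1$ and $t_{00}=1$. We write $t_L$ for the vector $(t_{LM})_M$ and put $t_L=0$ for $L>2J$. Hermiticity means $t_{L,-M}=(-1)^Mt^*_{LM}$. We call $\rho$ *aligned* if $t_L\ne0$ for some even $L\ge2$.

The operator $T^L_0$ is diagonal, with real entries $w_m=(-1)^Lw_{-m}$. The Casimir equation $\sum_i[J_i,[J_i,T^L_0]]=\ell\,T^L_0$ reads

$$[x-m(m+1)](w_{m+1}-w_m)+[x-m(m-1)](w_{m-1}-w_m)=-\ell\,w_m .\tag{3}$$

For even $L$, $w_0=0$ would force all $w_m$ to vanish. For odd $L$ the same holds for $w_1$. We can thus normalize $w_0=1$ for even $L$ and $w_1=1$ for odd $L$. For even $L$, eq. (3) at $m=0$ and $m=1$ gives

$$w_1=1-\frac{\ell}{2x},\qquad w_2=1-\frac{\ell\,(4x-2-\ell)}{2x(x-2)},\tag{4}$$

for $J\ge1$ and $J\ge2$ respectively. In particular $T^2_0=1-3J_z^2/x$.

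The other components follow from $T^L_1=[J_+,T^L_0]/\sqrt\ell$ and $T^L_2=[J_+,T_1^L]/\sqrt{\ell-2}$:

$$\langle m+1|T^L_1|m\rangle=\sqrt{\tfrac{x-m(m+1)}{\ell}}\;(w_m-w_{m+1}),\qquad
\langle1|T^L_2|-1\rangle=\frac{x\,(w_1+w_{-1}-2w_0)}{\sqrt{\ell(\ell-2)}} .$$

Put $u^L_K(g)=\sum_Mt_{LM}D^{L*}_{MK}(g)$, so that $F=\sum_{L,K}u^L_KT^L_K$. With the even sums starting at $L=2$, we obtain

$$\begin{aligned}
F_{00}&=1+\sum_{\rm even}u^L_0,\\
F_{\pm1,\pm1}&=1+\sum_{\rm even}\Big(1-\frac{\ell}{2x}\Big)u^L_0\pm\sum_{\rm odd}u^L_0,\\
F_{10},\;F_{0,-1}&=\pm\frac12\sum_{\rm even}\sqrt{\frac{\ell}{x}}\,u^L_1-\sum_{\rm odd}\sqrt{\frac{x}{\ell}}\,u^L_1,\\
F_{1,-1}&=-\sum_{\rm even}\sqrt{\frac{\ell}{\ell-2}}\,u^L_2 .
\end{aligned}\tag{5}$$

The $D$ functions are orthogonal, so two such expansions can be compared one $L$ at a time.

## 3 Case of arbitrary production

Averaging eq. (1) over $g$ gives $a_\alpha a^*_\beta\,\delta_{\lambda_\alpha\lambda_\beta}$. Two look-alikes $(J,\rho,a)$ and $(J',\rho',a')$ therefore have the same set $S$, and

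$$a'_\alpha=e^{i\chi_{\lambda_\alpha}}a_\alpha\tag{6}$$

for some phases $\chi_\lambda$.

**Theorem 1.** *Two models with $J\neq J'$ are look-alikes if and only if eq. (6) holds together with the condition below that corresponds to $S$.*

*(a) $S=\{0\}$: $t_L=t'_L$ for all even $L$.*

*(b) $S=\{+1\}$ or $\{-1\}$: $t_L=t'_L$ for all odd $L$, and $(1-\ell/2x)\,t_L=(1-\ell/2x')\,t'_L$ for all even $L$.*

*(c) $S$ contains $0$ and another value: both states are unpolarized.*

*(d) $S=\{+1,-1\}$: $t_L=t'_L$ for all odd $L$, and one of the following holds.*

- *Neither state is aligned.*
- *Both states have exactly one nonzero even multipole with $L\geq2$, of the same rank $L$, and*

$$\ell=\frac{4xx'}{x+x'},\qquad t'_L=-t_L,\qquad a'_{\uparrow\uparrow}a'^{*}_{\downarrow\downarrow}=-a_{\uparrow\uparrow}a^*_{\downarrow\downarrow}.\tag{7}$$

*Proof.* Given eq. (6), $R=R'$ is equivalent to $F_{\lambda\mu}=e^{i(\chi_\lambda-\chi_\mu)}F'_{\lambda\mu}$ for $\lambda,\mu\in S$. Cases (a) and (b) are then read off from eq. (5).

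In case (c), let $\sigma=\pm1$ belong to $S$. For even $L\ge2$, $F_{00}$ gives $t_L=t'_L$. Then $F_{\sigma\sigma}$ gives $(1/x-1/x')t_L=0$, so $t_L=0$. For odd $L$, $F_{\sigma\sigma}$ gives $t_L=t'_L$. The entry connecting $0$ and $\sigma$ then gives $\sqrt x\,\|t_L\|=\sqrt{x'}\,\|t_L\|$, so again $t_L=0$. Conversely, an unpolarized state has $F=1$ for every spin.

In case (d), the diagonal entries give the conditions of (b). The entry $F_{1,-1}$ adds $t_L=\eta\,t'_L$ for all even $L\ge2$, where $\eta=e^{i(\chi_1-\chi_{-1})}$.

Suppose one such $t_L$ is nonzero. Both $t_L$ and $t'_L$ obey the hermiticity relation, so $\eta=\pm1$. The diagonal condition becomes $\eta(1-\ell/2x)=1-\ell/2x'$. For $\eta=1$ this forces $J=J'$. For $\eta=-1$ it is the first equation of (7), which at most one $L$ can satisfy. The converse follows by substitution in eq. (5). ∎

Thus an aligned resonance that populates at least two values of $\lambda$ is compatible with at most one other spin. If it has two nonzero even multipoles with $L\ge2$, it is compatible with none.

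**Solutions of eq. (7).** For $J>J'$, eq. (7) implies $2x'<\ell<4x'$, and hence $L\le2J'$. Every solution with even $L$ is therefore realized by positive density matrices, provided $t_L$ is small enough.

For $J'=1$ the only solution is $(J,L)=(2,2)$. For $J'=2$ it is $(J,L)=(5,4)$.

There are infinitely many solutions in all. For $J'=J-1$ the equation becomes $u^2-8J^2=-7$ with $u=2L+1$. The map $(u,J)\mapsto(17u+48J,\,6u+17J)$ preserves this equation and the condition $u\equiv1\pmod 4$. Starting from $(5,2)$ it generates an infinite sequence, whose next member is $J=64$, $L=90$.

**The twin of a spin-1 state.** Let $S=\{+1,-1\}$, and take a spin-1 state with no vector polarization. Along its principal axes, $\rho'=\sum_ip_i(1-J_i^2)$, where $p_i$ are its eigenvalues. Equivalently, $3\rho'=1+2\sum_ip_i(1-3J_i^2/x')$.

Reversing the rank-2 multipole gives the only possible spin-2 partner:

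$$5\rho=\sum_ip_iJ_i^2-1 .\tag{8}$$

The standard $J=2$ levels of the asymmetric rotor give the eigenvalues of $5\rho$. They are $3p_1$, $3p_2$, $3p_3$ and $1\pm\sqrt{6\sum p_i^2-2}$. Hence *the spin-2 twin exists if and only if* ${\rm tr}\,\rho'^2\le1/2$.

A Drell–Yan $Z'$ with equal populations of $m=\pm1$ has $p=(\tfrac12,\tfrac12,0)$ and meets this bound. Its twin has

$$\rho_{11}=\rho_{-1,-1}=\tfrac3{10},\qquad\rho_{00}=\tfrac25,\tag{9}$$

and the opposite relative sign of the two chiral amplitudes. This corresponds to 60% production by $q\bar q$ and 40% by gluons of equal helicity. No measurement of the decay alone separates the two models.

## 4 Case of collinear production

In $2\to1$ production from quarks or gluons in unpolarized beams, $\rho$ is diagonal along the beam axis and vanishes for $|m|>2$. We call any such $\rho$ *collinear*.

**Theorem 2.** *Let $J>J'$, with $J'\geq 1$ unless $S=\{0\}$. Collinear look-alikes of spins $J$ and $J'$ exist precisely in the following cases.*

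| Helicity differences in the decay | Spins that can be confused |
|---|---|
| two or three values of $\lambda$ | $(J,J')=(2,1)$ |
| only $\lambda=+1$, or only $\lambda=-1$ | $J-J'=1$ |
| only $\lambda=0$ | $J-J'\le2$ |

*Proof.* Consider the first row. If the spin-$J$ state is not aligned, then $\rho_{mm}+\rho_{-m,-m}=2/(2J+1)$ for all $m$. This forces $J\le2$.

If it is aligned, eq. (7) must hold. There are two cases to exclude.

- For $J\ge4$ we have $\langle T^2_0\rangle=1-3\langle m^2\rangle/x\ge1-12/20>0$, so $L=2$. Eq. (7) then requires $1/x+1/x'=2/3$. This is impossible, since $1/x+1/x'\le1/20+1/2$.
- For $J=3$, eq. (7) gives $\ell=48/7$ or $\ell=16$. Neither has the form $L(L+1)$.

Only $(2,1)$ remains. It occurs for every such $S$, because the unpolarized states of spins 1 and 2 are collinear.

The other two rows are proved in Appendix A, where the look-alikes are given explicitly. ∎

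We note two consequences.

First, in collinear production a scalar can be imitated only by spin 1 or 2, and only if the decay is purely $\lambda=0$.

Second, the look-alikes of the second row in Appendix A have no odd multipoles, so $F_{11}=F_{-1,-1}$. For any chirality-conserving couplings they give the same distribution of the scattering angle. That distribution is therefore ambiguous for some model of *every* pair of adjacent spins $J'\geq1$. When both chiralities couple, the transverse correlation $F_{1,-1}$ removes all these ambiguities except the one between spins 1 and 2.

## 5 Technical tests

We first check eq. (5) against known amplitudes. Let $\theta$ be the angle between $\mathbf n$ and the beam. Put $c=\cos\theta$, and take the first axis of the frame $g$ in the scattering plane.

For spin 2 with $m=\pm1$ equally populated, eq. (A1) below gives $t_{20}=5/7$ and $t_{40}=-12/7$. Eq. (5) then yields

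$$F_{11}=1+\tfrac5{14}P_2+\tfrac87P_4=\tfrac54(1-3c^2+4c^4),\qquad F_{1,-1}=\tfrac54(1-c^2)(4c^2-1).$$

The first expression is the angular distribution of [1]. The second is the azimuthal modulation of [7].

The twin (9) can be checked directly with $d$ functions. The spin-2 state $m=0$ has $F_{11}=-F_{1,-1}=\frac{15}2c^2(1-c^2)$. Adding it with weight $2/5$ to the previous state with weight $3/5$ gives

$$F_{11}=\tfrac34(1+c^2),\qquad F_{1,-1}=-\tfrac34(1-c^2).$$

The $Z'$ has the same $F_{11}$ and the opposite $F_{1,-1}$, as eq. (7) requires.

The theorems also settle the status of the three spin-2 models of [1]. The $(L+R)$ model has $t_2\neq0$ and $t_4\ne0$. By Theorem 1 it has no look-alike of any spin, whatever the production and couplings of the rival. The pure $L$ and $R$ models have no collinear look-alike, as shown at the end of Appendix A.

## 6 Spin sensitive observables

Choose any axis $z$ and let $\theta$ be the polar angle of $\mathbf n$. Measure $\phi_{1,2}$ from the plane containing $z$ and $\mathbf n$. Brackets denote averages over events, corrected for acceptance. For a function $G$ of the direction, eq. (2) gives

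$$\langle G\,h_1^ih_2^j\rangle=\tfrac19\int dg\,G\,{\rm tr}[R\,\sigma_i\otimes\sigma_j].$$

The weight $\Pi=(1+9c_1c_2)/2$ therefore projects on $|\lambda|=1$, and $p=\langle\Pi\rangle$ is the fraction of such decays. For even $L\ge2$, eq. (5) gives

$$\langle(1-\Pi)P_L\rangle=(1-p)\frac{t_{L0}}{2L+1},\qquad\langle\Pi P_L\rangle=p\Big(1-\frac{\ell}{2x}\Big)\frac{t_{L0}}{2L+1}.$$

If $0<p<1$ and $t_{L0}\neq0$, the spin follows from a single ratio:

$$1-\frac{L(L+1)}{2J(J+1)}=\frac{(1-p)\,\langle\Pi P_L\rangle}{p\,\langle(1-\Pi)P_L\rangle}.\tag{10}$$

For chirality-conserving decays $p=1$, and we use the transverse correlation instead. Define

$$U_L=\langle P_L(\cos\theta)\rangle,\qquad V_L=-\frac{9}{4\ell}\big\langle s_1s_2\,e^{-i(\phi_1+\phi_2)}\sin^2\theta\,P_L''(\cos\theta)\big\rangle .$$

Since $d^L_{02}=\sin^2\theta\,P_L''/\sqrt{\ell(\ell-2)}$, eq. (5) gives

$$U_L=\Big(1-\frac\ell{2x}\Big)\frac{t_{L0}}{2L+1},\qquad V_L=a_{\uparrow\uparrow}a^*_{\downarrow\downarrow}\frac{t_{L0}}{2L+1}.$$

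The mean τ polarization $\mathcal P=3\langle c_1\rangle$ fixes $2|a_{\uparrow\uparrow}a_{\downarrow\downarrow}|=\sqrt{1-\mathcal P^2}$. Whenever the denominators are nonzero,

$$\Big|1-\frac{3}{J(J+1)}\Big|=\frac{\sqrt{1-\mathcal P^2}\,|U_2|}{2|V_2|},\qquad\quad\frac{J(J+1)-3}{J(J+1)-10}=\frac{U_2V_4}{U_4V_2}.\tag{11}$$

The first ratio equals $\frac12,\frac12,\frac34,\frac{17}{20},\dots$ for $J=1,2,3,4,\dots$. It identifies every spin from 3 upwards and displays the ambiguity between 1 and 2.

The second ratio equals $-\frac34,\frac92,\frac{17}{10},\dots$ for $J=2,3,4,\dots$ and never repeats a value. The production state and the couplings cancel in it. So does any constant loss of τ analyzing power.

## 7 Test for spin 0

We now return to the comparison made in [1], with a much wider alternative. We neglect $m_\tau/M_X$ and consider two hypotheses.

- **X:** every pair comes from a chirality-conserving source, so $R$ is supported on $\uparrow\uparrow$ and $\downarrow\downarrow$. This covers all spins $J\geq1$, all production states and all chiral couplings. It includes $Z/\gamma^*$ exchange and its interference with the resonance.
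- **H:** a known fraction $f$ of the pairs comes from a scalar, in the state $(|{\uparrow\downarrow}\rangle+e^{i\delta}|{\downarrow\uparrow}\rangle)/\sqrt2$ with known $\delta$. The rest comes from any chirality-conserving source. The Standard Model Higgs boson has $\delta=0$.

To model imperfect polarimetry, let each measured unit vector be smeared independently and symmetrically about $\mathbf h_i$, with mean cosine $\kappa_i$. This replaces $\mathbf h_i$ by $\kappa_i\mathbf h_i$ in eq. (2). Put $\kappa=\kappa_1\kappa_2$ and

$$\psi=\phi_1-\phi_2-\delta,\qquad y=c_1c_2,\qquad v=s_1s_2\cos\psi,$$
$$W_X=1+\kappa y,\qquad W_H=W_X+f\kappa\,(v-2y).$$

The variables $y$ and $\psi$ are known spin discriminants [7,8,16]. The following theorem combines them optimally and gives a guarantee at finite sample size.

**Theorem 3.** *Given $N$ independent events, accept H if $\prod W_H/W_X>1$. The probabilities $\epsilon_H$ and $\epsilon_X$ of wrongly rejecting H and X do not depend on the chirality-conserving sources, and*

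$$\epsilon_H+\epsilon_X\le\Big(1-\frac{f^2\kappa^2}{12}\Big)^N.\tag{12}$$

*For $f=1$, no test based on $(\mathbf n,\mathbf h_1,\mathbf h_2)$ with equal or smaller $\epsilon_H$ has a smaller worst-case $\epsilon_X$.*

*Proof.* For a chirality-conserving source, the interference term in eq. (2) depends on the azimuths only through $\phi_1+\phi_2$. It averages to zero at fixed $\psi$. The density of $(c_1,c_2,\psi)$ is therefore $W_X+\mathcal P(\kappa_1c_1+\kappa_2c_2)$.

The last term is odd under $(c_1,c_2)\to(-c_1,-c_2)$, which leaves $y$ and $v$ unchanged. So $(y,v)$ is distributed as under $W_X$ for every such source. For the scalar, eq. (2) gives $1-\kappa y+\kappa v$. Hence under H the pair $(y,v)$ is distributed as under $W_H$. This proves the first statement.

Let $E$ denote the uniform average. Since $\min(A,B)\le\sqrt{AB}$,

$$\epsilon_H+\epsilon_X\le\big(E\sqrt{W_HW_X}\big)^N.$$

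Put $\Delta=v-2y$ and $\Sigma=W_H+W_X=2+2\kappa y+f\kappa\Delta$. From $Ev^2=2/9$, $Ey^2=1/9$ and $Evy=0$ we get $E\Delta^2=2/3$. Every cubic monomial in $y$ and $v$ averages to zero, being odd in $c_1$ or in $\cos\psi$. Thus $E[\Delta^2\Sigma]=4/3$.

Using $(\sqrt A+\sqrt B)^2\le2(A+B)$ and then the Cauchy–Schwarz inequality,

$$1-E\sqrt{W_HW_X}=\tfrac12E\big(\sqrt{W_H}-\sqrt{W_X}\big)^2\ge\frac{f^2\kappa^2}4\,E\frac{\Delta^2}{\Sigma}\ge\frac{f^2\kappa^2}{4}\,\frac{(E\Delta^2)^2}{E[\Delta^2\Sigma]}=\frac{f^2\kappa^2}{12}.$$

This proves eq. (12).

Finally, take $f=1$. Hypothesis X contains an unpolarized spin-1 state with $|a_{\uparrow\uparrow}|=|a_{\downarrow\downarrow}|$. Its full density is $W_X$, and that of the scalar is $W_H$. By the Neyman–Pearson lemma, no test does better against this member. Our test has the same error against all members, so it is minimax. ∎

For $f\kappa=1$, the right side of eq. (12) is below 1% at $N=53$. With the 500 events considered in [1], it is below 1% whenever $f\kappa\ge1/3$.

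These numbers hold for all spins at once, but they are not a like-for-like comparison with [1]. That analysis applies cuts and needs only the visible τ directions. Eq. (12) assumes full acceptance and reconstructed polarimetric vectors.

A version of the test survives cuts. Take $f=\kappa=1$, and let the efficiency be any function that does not depend on $\phi_1$ and $\phi_2$. Cuts on visible energies and directions have this property in the limit of collinear τ decays.

Condition on all variables other than the two azimuths. Then $\psi$ is uniform under X. Under H its density is $1+\xi\cos\psi$, with $\xi=s_1s_2/(1-c_1c_2)$. The inequality $\sqrt{1+z}\le1+z/2-z^2/8+z^3/16$ shows that $\sqrt{1+\xi\cos\psi}$ has mean at most $1-\xi^2/16$. The test $\prod_j(1+\xi_j\cos\psi_j)>1$ therefore has conditional errors

$$\epsilon_H+\epsilon_X\le\exp\Big(-\frac1{16}\sum_j\xi_j^2\Big).$$

The sum is computed from the selected events themselves. Once it reaches 74, the total error is below 1%, without any knowledge of the efficiency.

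## 8 Summary

We have determined exactly when the decay $X\to\tau^+\tau^-$ fails to fix the spin of $X$. If at least two helicity differences are populated and the state is aligned, the only exceptions are those of eq. (7). In collinear production these reduce to the pair of spins 1 and 2. Sections 2–6 make no assumption on the τ mass, so they apply equally to top pairs.

Eqs. (10) and (11) measure the spin without a model of production or couplings. Theorem 3 replaces the comparison of a scalar with three spin-2 benchmarks by one optimal test against all chirality-conserving alternatives.

The look-alikes found here are exact for the decay of an isolated resonance. They might be resolved by other information, such as rapidity dependence, accompanying jets or interference with the continuum. The analyzing power attainable in a real detector remains a question for experimental study.

## Appendix A: Collinear production with a single helicity difference

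Put $r_0=\rho_{00}$ and $r_m=\rho_{mm}+\rho_{-m,-m}$ for $m=1,2$. For even $L$, the Wigner–Eckart theorem gives $w_m=\langle Jm;L0|Jm\rangle/\langle J0;L0|J0\rangle$. We also have $\sum_m\langle Jm;L0|Jm\rangle^2=(2J+1)/(2L+1)$. Hence

$$t_{L0}=(2L+1)\,k_J(L)\,q(\ell),\qquad q=r_0+r_1w_1+r_2w_2,\qquad k_J(L)=\langle J0;L0|J0\rangle^2.\tag{A1}$$

By eq. (4), $q$ is a polynomial in $\ell$ of degree at most 2, with $q(0)=1$.

For even $L\le2J$ we use the standard closed form [17]

$$k_J(L)=(2J+1)\frac{L!^2\,(2J-L)!}{(2J+L+1)!}\left[\frac{(J+L/2)!}{(L/2)!^2\,(J-L/2)!}\right]^2>0 .$$

For $L>2J$ we have $k_J(L)=0$. Introduce the abbreviations

$$[A]=1-\ell/A,\qquad A_J=2J(2J+1),\qquad B_J=2J(2J-1).$$

Taking the ratio of the closed forms for $J$ and $J-1$ gives, for every even $L$,

$$k_J(L)\,[A_J]=k_{J-1}(L)\,[B_J].\tag{A2}$$

The even-$L$ conditions of Theorem 1(a) and (b) become

$$k_J\,q=k_{J'}\,q'\quad(\lambda=0),\qquad\qquad k_J\,[2x]\,q=k_{J'}\,[2x']\,q'\quad(\lambda=\pm1).\tag{A3}$$

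The odd-$L$ conditions can always be met by taking $\rho$ and $\rho'$ symmetric under $m\to-m$.

**Existence.** By eq. (A2), the following choices solve eq. (A3).

| Case | $q$ | $q'$ |
|---|---|---|
| $\lambda=0,\ J'=J-1$ | $[A_J]$ | $[B_J]$ |
| $\lambda=0,\ J'=J-2$ | $[A_J][A_{J-1}]$ | $[B_J][B_{J-1}]$ |
| $\lambda=\pm1,\ J'=J-1$ | $[A_J][2x']$ | $[B_J][2x]$ |

It remains to check positivity. By eq. (4), $q=[A]$ corresponds to $r_2=0$ and $r_1=2x/A$. Likewise, $q=[A][B]$ corresponds to

$$r_2=\frac{2x(x-2)}{AB},\qquad r_1=\frac{2x(A+B-4x+2)}{AB}.$$

In both cases $r_0=1-r_1-r_2$. The three rows therefore give the following weights.

| $r_0:r_1:r_2$ | $r'_0:r'_1:r'_2$ |
|---|---|
| $J:(J+1):0$ | $J:(J-1):0$ |
| $3J(J-1):4(J^2-1):(J+1)(J+2)$ | $3J(J-1):4J(J-2):(J-2)(J-3)$ |
| $J(J-1):2(J^2-1):(J+1)(J+2)$ | $J(J+1):2(J^2-1):(J-1)(J-2)$ |

All weights are nonnegative, and they vanish when $m$ exceeds the spin.

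The cases $J'\le1$ need a separate check, because $w_2$ is then undefined. For $J'=0$ only $q'(0)=1$ matters. For $J'=1$ only $\ell=0$ and $\ell=6$ matter. There $q'(6)=r'_0-r'_1/2$ equals $1/2$, $2/5$ and $1/4$ in the three rows, in agreement with the first table.

**No look-alikes for $J-J'\ge3$.** The right sides of eq. (A3) vanish at $L=2J$, $2J-2$ and $2J-4$. The factor $[2x]$ does not vanish at these values. That would require $J=0$, $J^2-4J+1=0$ or $J^2-8J+6=0$ respectively. So $q$ has three distinct roots, which contradicts $\deg q\le2$ and $q(0)=1$.

**No look-alikes for $\lambda=\pm1$ and $J-J'=2$.** The same argument forces $q=[A_J][A_{J-1}]$. Eqs. (A2) and (A3) then require

$$[2x]\,[B_J]\,[B_{J-1}]=[2x']\,q'\qquad\text{for }L=0,2,\dots,2J'.$$

- For $J\ge5$, two polynomials of degree at most 3 agree at four or more points, so they are equal. But the root $2x'=2(J-1)(J-2)$ of the right side is smaller than each of $2x$, $B_J$ and $B_{J-1}$. This is a contradiction.
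- For $J=4$, the equation at $\ell=6$ gives $q'(6)=17/14$. But $q'(6)=r'_0+r'_1/2-r'_2\le1$.
- For $J=3$, it gives $q'(6)=-3/5$. But $q'(6)=r'_0-r'_1/2\ge-1/2$.

This completes the proof of Theorem 2.

**The $L$ and $R$ models of [1].** These have spin 2 and $r_1=1$, so their polynomial is $[12]$. By Theorem 2, a collinear look-alike must have spin 1 or 3.

Spin 1 cannot reproduce the nonzero $L=4$ term. For spin 3, the condition at $L=6$ forces its polynomial to be $[42](1-\gamma\ell)$ for some $\gamma$. Eqs. (A2) and (A3) then require $[24][30](1-\gamma\ell)=[12]^2$ at $\ell=6$ and $\ell=20$. These give $\gamma=7/72$ and $\gamma=-7/20$, so there is no solution.
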